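\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Cuspidal butterflies and $S_1$ singularities on minfaces]{A short proof of the criteria for cuspidal butterflies and cuspidal $S_1$ singularities\\ on timelike minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A timelike minimal surface in Lorentz-Minkowski 3-space is locally a sum of two null curves. For regular null curves, Akamine characterized the cuspidal butterflies and cuspidal $S_1^+$ singularities of such a surface by its Weierstrass data, and showed that cuspidal $S_1^-$ singularities do not occur. We give a short proof of this theorem. The cuspidal $S_1^+$ normal form is obtained directly from third order Taylor expansions in one variable, without a recognition criterion. The same method gives a criterion for $(2,2k+1)$-cuspidal edges at points where one null curve is singular.
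\end{abstract}

\maketitle

\section{Introduction}
Surfaces of zero mean curvature in the Lorentz-Minkowski space $\mathbb{L}^3$ often have singular points. In the spacelike case, a natural class of such surfaces is that of \emph{maxfaces} \cite{UY}, whose generic singularities are cuspidal edges, swallowtails and cuspidal cross caps \cite{FSUY}. Ogata and Teramoto \cite{OT} went one step beyond the generic case. They found criteria for cuspidal butterflies and cuspidal $S_1^-$ singularities on maxfaces, and excluded cuspidal $S_1^+$ singularities.

The timelike analogues of maxfaces are the \emph{minfaces} of Takahashi \cite{T} (see also \cite{A1}). Akamine \cite[Theorem 3.7]{A2} gave the corresponding criteria for minfaces and discovered that the sign is reversed: $S_1^+$ occurs and $S_1^-$ does not. Most of his proof is a verification of Saji's criterion \cite{S} for cuspidal $S_1^\pm$ singularities. This requires the derivatives of the surface up to order five along a null vector field, together with a lemma constructing an auxiliary curve \cite[Lemma 3.5 and Appendix A]{A2}.

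The purpose of this paper is to prove the theorem without these ingredients. Up to an affine map, a minface near a singular point is given by
\[
df=(1,G,G^2)\,du+(1,H,H^2)\,dv,\qquad G=G(u),\quad H=H(v).
\]
After a rescaling, Akamine's condition for $S_1^+$ says that $G'(0)=1$ and $G(t)-H(t)=ct^3+O(t^4)$ with $c\neq0$. The Morse lemma and a separation of even and odd parts then turn $f$ into
\[
\left(x,\ s^2,\ \tfrac12c\,x^2s^3+\tfrac25c\,s^5+\cdots\right).
\]
Both coefficients have the sign of $c$, and this is why only $S_1^+$ appears.

The contents of the paper are as follows.
\begin{itemize}
\item The criteria for cuspidal butterflies and cuspidal $S_1^+$ singularities, and the nonexistence of cuspidal $S_1^-$ singularities, are proved for all minfaces (Theorem \ref{thm:main}). The duality under conjugation follows (Corollary \ref{cor:duality}).
\item Independently, a criterion for $(2,2k+1)$-cuspidal edges is given for every $k$ (Theorem \ref{thm:edge}). It contains the criterion of \cite{A2} for $k=2$ (Corollary \ref{cor:25}).
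\end{itemize}

We close with the sources of the method. For the butterfly we use the criterion of Izumiya and Saji \cite{IS}, just as \cite{A2} does. Our coordinates $u,v$ are those of the light-cone gauge of string theory. Reduction to the form $(x,s^2,*)$ and removal of the even part are classical \cite{M}, and our final rescaling is the one in the proof of \cite[Theorem 3.2]{S}. The relation $z_w=qy_w$ used below is an instance of Ishikawa's description of frontals as openings \cite{I}. What we add is the observation that, in these coordinates, parity determines the two relevant coefficients almost without calculation. No result of \cite{A2} is used in the proofs.

\section{Frontals and timelike minimal surfaces}
\subsection{Singular points of frontals}
All maps are of class $C^\infty$. Two map germs are \emph{$\mathcal{A}$-equivalent} if they agree up to diffeomorphism germs of the source and the target. The \emph{cuspidal butterfly}, the \emph{cuspidal $S_1^\pm$ singularities} and the \emph{$(2,2k+1)$-cuspidal edge} are the germs at the origin of
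\begin{gather*}
f_{CBF}=(u,\,5v^4+2uv,\,4v^5+uv^2-u^2),\\
f_{\pm}=(u,\,v^2,\,v^3(u^2\pm v^2)),\qquad (u,\,v^2,\,v^{2k+1}),
\end{gather*}
respectively. The germs $f_+$ and $f_-$ are not $\mathcal{A}$-equivalent, because $f_+$ is injective and $f_-(u,u)=f_-(u,-u)$.

We recall some terminology from \cite{FSUY,KRSUY}. A map $f(u,v)$ into $\mathbb{R}^3$ is a \emph{frontal} if it has a nowhere vanishing Euclidean normal field $n$, and a \emph{front} if moreover $(f,n/|n|)$ is an immersion. Write $f_u\times f_v=\lambda n$. A singular point $p$, that is, a zero of $\lambda$, is \emph{non-degenerate} if $d\lambda_p\neq0$. In that case the singular set near $p$ is a regular curve $\gamma$ with $\gamma(0)=p$, and $\ker df$ is spanned along $\gamma$ by a \emph{null vector field} $\eta$. We say that $p$ has \emph{orders} $(l,m)$ if
\[
\delta=\det(\gamma',\eta)\qquad\text{and}\qquad \mu=n\times\eta n,
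\]
as functions on $\gamma$, vanish at $p$ to orders exactly $l$ and $m$. Thus $f$ is a front at $p$ if and only if $m=0$. The next lemma is standard (cf.\ \cite{FSUY,S}).

\begin{lemma}\label{lem:inv}
Non-degeneracy and the orders are invariant under $\mathcal{A}$-equivalence. The origin is a non-degenerate singular point of $f_\pm$ with orders $(0,2)$.
\end{lemma}

\begin{proof}
Since regular points are dense near $p$, the field $n$ is unique up to a factor. Other choices of $n$, $\eta$ and the source coordinates multiply $\lambda,\delta,\mu$ by nowhere vanishing functions. Passing from $f$ to $\Psi\circ f$ preserves $\gamma$ and $\eta$, multiplies $\lambda$ by $\det d\Psi$, and replaces $n$ by $Pn$, where $P={}^t(d\Psi)^{-1}\circ f$. Along $\gamma$ we have $\eta f=0$, hence $\eta P=0$. So $\mu$ becomes $Pn\times P(\eta n)$, which has the same order.

For $f_\pm$ take $n=(-4uv^3,\,-3u^2v\mp5v^3,\,2)$. Then $\lambda=v$, $\eta=\partial_v$, $\delta=1$ and $\mu=(6u^2,0,0)$.
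\end{proof}

\begin{fact}[\cite{IS}]\label{fact:IS}
A front is $\mathcal{A}$-equivalent to the cuspidal butterfly at a non-degenerate singular point if and only if $\delta(0)=\delta'(0)=0$ and $\delta''(0)\neq0$.
\end{fact}

The germ $f_{CBF}$ is itself a front with a non-degenerate singular point: take $n=(v^2+2u,-v,1)$ and $\lambda=20v^3+2u$. Hence the cuspidal butterflies of a frontal are exactly its non-degenerate singular points with orders $(2,0)$.

\begin{fact}[\cite{W}]\label{fact:W}
Every function germ $h(x,s)$ at the origin can be written as $h_0(x,s^2)+s\,h_1(x,s^2)$ with smooth $h_0$ and $h_1$.
\end{fact}

\subsection{Timelike minimal surfaces and Weierstrass data}
A \emph{generalized timelike minimal surface} \cite{KKSY} is a map $f$ from a surface to $\mathbb{L}^3$ which is an immersion on an open dense set and is locally a sum of two null curves. It is a \emph{minface} if both curves are regular. Locally,
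\begin{equation}\label{eq:W}
df=N(g_1)\,\omega_1+M(g_2)\,\omega_2,
\end{equation}
where
\[
N(t)=\tfrac12(-1-t^2,\,1-t^2,\,2t),\qquad M(t)=\tfrac12(1+t^2,\,1-t^2,\,-2t),
\]
and the \emph{W-data} consist of functions $g_1(u)$, $g_2(v)$ and $1$-forms $\omega_1=\hat\omega_1(u)du$, $\omega_2=\hat\omega_2(v)dv$. As in \cite{A2}, we take $g_1$ and $g_2$ to be finite at the point considered. For a minface this is achieved by a rotation about the time axis, and then $\hat\omega_1\hat\omega_2\neq0$. From \eqref{eq:W},
\begin{equation}\label{eq:cross}
f_u\times f_v=-\tfrac12\hat\omega_1\hat\omega_2(1-g_1g_2)\,(g_1+g_2,\,g_2-g_1,\,1+g_1g_2).
\end{equation}
The last vector never vanishes. So $f$ is a frontal, and the singular set of a minface is $\{g_1g_2=1\}$.

\section{Singularities of minfaces}
A prime denotes the derivative of a function of one variable. For $i=1,2$ put
\[
\varphi_i=\frac{g_i'}{g_i^2\hat\omega_i},\qquad
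D_1=\frac{g_1}{g_1'}\,\partial_u,\qquad D_2=\frac{g_2}{g_2'}\,\partial_v .
\]
These are unchanged by reparametrizations of $u$ and of $v$.

\begin{theorem}[{\cite[Theorem 3.7]{A2}}]\label{thm:main}
Let $p$ be a singular point of a minface $f$ with W-data $(g_1,g_2,\omega_1,\omega_2)$.
\begin{itemize}
\item[(i)] $f$ is $\mathcal{A}$-equivalent at $p$ to the cuspidal butterfly if and only if, at $p$,
\[
\varphi_1-\varphi_2\neq0,\quad \varphi_1+\varphi_2=0,\quad
D_1\varphi_1-D_2\varphi_2=0,\quad D_1^2\varphi_1+D_2^2\varphi_2\neq0 .
\]
\item[(ii)] $f$ is $\mathcal{A}$-equivalent at $p$ to the cuspidal $S_1^+$ singularity if and only if, at $p$,
\[
\varphi_1+\varphi_2\neq0,\quad \varphi_1-\varphi_2=0,\quad
D_1\varphi_1+D_2\varphi_2=0,\quad D_1^2\varphi_1-D_2^2\varphi_2\neq0 .
\]
\end{itemize}
Moreover, $f$ is never $\mathcal{A}$-equivalent at $p$ to the cuspidal $S_1^-$ singularity.
\end{theorem}

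In each case the first two conditions force $g_1'g_2'\neq0$ at $p$, so that $D_1$ and $D_2$ are defined. We begin by normalizing $f$.

\begin{lemma}\label{lem:normal}
After reparametrizing $u$ and $v$ and applying an affine transformation of $\mathbb{R}^3$, we have $p=0$, $f(0)=0$ and
\begin{equation}\label{eq:normal}
df=(1,G,G^2)\,du+(1,H,H^2)\,dv,
\end{equation}
where $G=G(u)$ and $H=H(v)$ vanish at $0$. The point $p$ is non-degenerate if and only if $\varphi_1(p)$ and $\varphi_2(p)$ are not both zero. In that case, along $\gamma$ and up to nowhere vanishing (scalar or vector) factors,
\[
\delta\sim G'+H'\sim\varphi_1+\varphi_2,\qquad \mu\sim G'-H'\sim\varphi_1-\varphi_2 .
\]
\end{lemma}

\begin{proof}
Choose $u,v$ centered at $p$ with $du=\omega_1$ and $dv=-g_2^2\omega_2$. Since $M(t)=-t^2N(1/t)$, equation \eqref{eq:W} becomes $df=N(g_1)du+N(1/g_2)dv$. Let $r=g_1(p)=1/g_2(p)$. The components of $N$ form a basis of the polynomials of degree at most two, so a linear isomorphism takes $N(t)$ to $(1,t-r,(t-r)^2)$. This gives \eqref{eq:normal} with $G=g_1-r$ and $H=1/g_2-r$. Moreover $\varphi_1=G'/g_1^2$ and $\varphi_2=g_2^2H'$, so $\varphi_1\pm\varphi_2=g_2^2(G'\pm H')$ on the singular set.

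For \eqref{eq:normal} we can take $n=(GH,-G-H,1)$ and $\lambda=H-G$, which proves the claim on non-degeneracy. On the curve $G=H$, take $\gamma'=H'\partial_u+G'\partial_v$ and $\eta=\partial_u-\partial_v$. Then
\[
\delta=-(G'+H'),\qquad \eta n=(G'-H')\,(G,-1,0),
\]
and $(G,-1,0)$ is not parallel to $n$.
\end{proof}

The following proposition is the heart of the proof.

\begin{proposition}\label{prop:key}
At a non-degenerate singular point with orders $(0,2)$, a minface is $\mathcal{A}$-equivalent to the cuspidal $S_1^+$ singularity.
\end{proposition}

\begin{proof}
\emph{Step 1: $G$ and $H$ first differ at order three.}
Write $f=(x,y,z)$ as in \eqref{eq:normal}. By Lemma \ref{lem:normal}, $G'(0)=H'(0)\neq0$. Replacing $(y,z)$ by $(\kappa y,\kappa^2z)$ multiplies $G$ and $H$ by $\kappa$, so we may assume $G'(0)=H'(0)=1$. The singular curve is the graph $v=\sigma(u)$ defined by $G=H\circ\sigma$. On it, $G'-H'=(\sigma'-1)H'$ has a double zero. Hence $\sigma(u)=u+cu^3+O(u^4)$ with $c\neq0$, and
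\begin{gather}
G'(u)-H'(\sigma(u))=3cu^2+O(u^3),\label{eq:c1}\\
G(t)=H(t)+ct^3+O(t^4).\label{eq:c2}
\end{gather}

\emph{Step 2: two Taylor coefficients.}
Use $x=u+v$ and $w=(u-v)/2$ as source coordinates, so that $\partial_w=\partial_u-\partial_v$. With $q=G(u)+H(v)$ we have
\[
y_w=G(u)-H(v),\qquad z_w=q\,y_w,\qquad q_w=G'(u)-H'(v).
\]
Since $y_w(0)=0$ and $y_{ww}(0)=2$, the Morse lemma with a parameter gives coordinates $(x,s)$ centered at $0$ such that $y=y_0(x)+s^2$ and $s_w(0)=1$. From now on we regard $q$ and $z$ as functions of $(x,s)$. Then
\begin{equation}\label{eq:zs}
z_s=2sq .
\end{equation}
The axis $s=0$ is the singular curve. On it $x=2u+O(u^3)$ and $q_s=q_w/s_w$, so \eqref{eq:c1} gives
\begin{equation}\label{eq:q1}
q_s(x,0)=\tfrac34c\,x^2+O(x^3).
\end{equation}
On the axis $x=0$ we have $(u,v)=(w,-w)$. As $H(w)-H(-w)$ is odd and $H(w)+H(-w)$ is even, \eqref{eq:c2} gives
\[
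y_w=2w+O(w^3),\qquad q=H''(0)w^2+cw^3+O(w^4).
\]
The first formula shows that $s^2=w^2+O(w^4)$ there, hence $w=s+O(s^3)$. The second then becomes
\begin{equation}\label{eq:q2}
q(0,s)=H''(0)s^2+cs^3+O(s^4).
\end{equation}

\emph{Step 3: the normal form.}
By Fact \ref{fact:W} and $z_s(x,0)=0$, we can write
\[
z=z_0(x,s^2)+s^3\bigl(A(x)+s^2B(x,s^2)\bigr).
\]
Compare the coefficients of $s^2$ in \eqref{eq:zs}, and those of $s^4$ at $x=0$. By \eqref{eq:q1} and \eqref{eq:q2},
\[
A(x)=\tfrac12c\,x^2+O(x^3),\qquad B(0,0)=\tfrac25c .
\]
Thus $A=c\,x^2\alpha^2$ and $B=c\,\beta^2$ for positive smooth germs $\alpha(x)$ and $\beta(x,Y)$. In the source coordinates $X=x\alpha(x)$, $S=s\beta(x,s^2)$, we have $z-z_0=c\,s^3(X^2+S^2)$. On the target, put $Y=y-y_0(x)$ and
\[
\Psi(x,y,z)=\Bigl(x\alpha(x),\ Y\beta(x,Y)^2,\ c^{-1}\beta(x,Y)^3\bigl(z-z_0(x,Y)\bigr)\Bigr).
\]
The Jacobian matrix of $\Psi$ at $0$ is triangular with non-zero diagonal entries, and $\Psi\circ f=(X,S^2,S^3(X^2+S^2))$.
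\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
When $g_1'g_2'\neq0$, the non-zero vector field $\xi=D_1-D_2$ annihilates $g_1g_2$. So it is tangent to the singular curve, and
\[
\xi(\varphi_1\pm\varphi_2)=D_1\varphi_1\mp D_2\varphi_2,\qquad
\xi^2(\varphi_1\pm\varphi_2)=D_1^2\varphi_1\pm D_2^2\varphi_2 .
\]
By Lemma \ref{lem:normal}, the conditions in (i) therefore hold exactly when $p$ is non-degenerate with orders $(2,0)$, and those in (ii) exactly when $p$ is non-degenerate with orders $(0,2)$.

Assertion (i) now follows from Fact \ref{fact:IS}. The conditions in (ii) are sufficient for $S_1^+$ by Proposition \ref{prop:key}. By Lemma \ref{lem:inv}, they are necessary for $S_1^+$ and also for $S_1^-$. In particular, a cuspidal $S_1^-$ singularity of $f$ would be a cuspidal $S_1^+$ singularity as well, which is impossible.
\end{proof}

The \emph{conjugate} $\hat f$ of $f$ has W-data $(g_1,g_2,\omega_1,-\omega_2)$. Conjugation changes the sign of $\varphi_2$ and so interchanges the conditions in (i) and (ii).

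\begin{corollary}[{\cite[Corollary 3.9]{A2}}]\label{cor:duality}
The cuspidal butterflies of a minface $f$ occur at the same points as the cuspidal $S_1^+$ singularities of $\hat f$.
\end{corollary}

\begin{example}
Let $g_1=1+u+u^3$, $g_2=1/(1+v)$, $\omega_1=du$ and $\omega_2=-(1+v)^2dv$. Then $G=u+u^3$ and $H=v$, so $G'+H'=2+3u^2$ and $G'-H'=3u^2$. At the origin, $f$ has a cuspidal $S_1^+$ singularity and $\hat f$ has a cuspidal butterfly.
\end{example}

\section{Singularities at zeros of $\omega_2$}
Separating even and odd parts also shortens the treatment of $(2,5)$-cuspidal edges, which in \cite{A2} rests on the criterion of \cite{HKS}. Let $p=(0,0)$ be a non-degenerate singular point of a generalized timelike minimal surface $f$, with $\hat\omega_2(p)=0$. By \eqref{eq:cross}, non-degeneracy means that $\hat\omega_1\hat\omega_2'(1-g_1g_2)\neq0$ at $p$. Applying the Morse lemma to a primitive of $\omega_2$, we choose $v$ so that $\omega_2=\varepsilon v\,dv$ with $\varepsilon=\pm1$.

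\begin{theorem}\label{thm:edge}
Let $k\geq1$. In this coordinate, $f$ is $\mathcal{A}$-equivalent at $p$ to the $(2,2k+1)$-cuspidal edge if and only if $g_2(v)-g_2(-v)$ vanishes at $0$ to order exactly $2k-1$.
\end{theorem}

\begin{proof}
Suppose that the odd part of $g_2$ is $\kappa v^{2k-1}+O(v^{2k+1})$, where $\kappa$ may be zero. Since $f_v=\varepsilon vM(g_2(v))$, Fact \ref{fact:W} gives
\[
f=E(u,v^2)+v^{2k+1}R(v^2),\qquad R(0)=\frac{\varepsilon\kappa}{2k+1}M'(g_2(0)).
\]
The partial derivatives of $E$ at $0$ are $\hat\omega_1N(g_1)$ and $\varepsilon M(g_2)/2$, and
\[
\det\bigl(N(g_1),M(g_2),M'(g_2)\bigr)=\tfrac12(1-g_1g_2)^2\neq0 .
\]
If $\kappa\neq0$, then $\Psi(X,Y,Z)=E(X,Y)+ZR(Y)$ is a local diffeomorphism, and $f=\Psi(u,v^2,v^{2k+1})$.

For the converse, consider the space of $(2k+1)$-jets at $p$ of the functions $h\circ f$, where $h$ ranges over the function germs on the target. Its dimension is invariant under $\mathcal{A}$-equivalence. For $(u,v^2,v^{2k+1})$, it is spanned by $v^{2k+1}$ and the jets even in $v$. If $g_2(v)-g_2(-v)$ has order $2j-1<2k-1$, then $f$ is equivalent to $(u,v^2,v^{2j+1})$, whose space also contains $v^{2j+1}$ and is larger. If the order exceeds $2k-1$, then $\kappa=0$ above, so all the jets are even in $v$ and the space is smaller.
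\end{proof}

Taking $g_2=v^{2k-1}$ recovers \cite[Proposition 4.7]{A2}. For $k=2$ the condition can be stated in any coordinate $v$.

\begin{corollary}[{cf.\ \cite[Theorem 4.3]{A2}}]\label{cor:25}
Let $p$ be a non-degenerate singular point with $\hat\omega_2(p)=0$ at which $f$ is not a front. Then $f$ is $\mathcal{A}$-equivalent at $p$ to the $(2,5)$-cuspidal edge if and only if $(g_2''/\hat\omega_2')'(p)\neq0$.
\end{corollary}

\begin{proof}
Let $n$ be the last vector in \eqref{eq:cross}. Then $n_v=g_2'\cdot(1,1,g_1)$, and $(1,1,g_1)$ is not parallel to $n$. As $f$ is not a front at $p$, we get $g_2'(0)=0$. Put
\[
h=g_2-g_2(0)-\frac{g_2''(0)}{\hat\omega_2'(0)}\int_0^v\omega_2 .
\]
Then $h=O(v^3)$ and $h'''(0)=\hat\omega_2'(0)\,(g_2''/\hat\omega_2')'(0)$. In the coordinate of Theorem \ref{thm:edge} the integral is even, so $h$ and $g_2$ have the same odd part. This odd part has order three exactly when $h$ does.
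\end{proof}

\end{document}
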